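# A short proof that Steiner Forest has a 1.99-approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Traub gave a 1.994-approximation for Steiner Forest, simplifying the first better-than-2 algorithm, due to Ahmadi et al. We give a much shorter proof, which also improves the ratio to 1.99. The main new step is a parity argument that replaces their theory of autarkic pairs and triples by an independent choice for each demand. The analysis then reduces to two bounds that depend in opposite ways on one parameter.

## 1. Introduction

An instance of Steiner Forest consists of a graph $G=(V,E)$, edge costs $c\ge 0$, and demands $i=1,\dots,m$, each a pair of vertices. An edge set is *feasible* if it connects the two vertices of every demand. We seek a feasible set of minimum cost, and write $\mathrm{OPT}$ for this cost.

**Previous results.** Agrawal, Klein and Ravi [2] gave a 2-approximation, which Goemans and Williamson [6] generalized. Ahmadi, Gholami, Hajiaghayi, Jabbarzade and Mahdavi [1] obtained the ratio $2-10^{-11}$. Gupta and Traub [7] simplified their approach and reached $1.994$. To my knowledge, [7] has both the best ratio and the simplest proof to date; see also the recent account in [5].

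**Theorem.** *Steiner Forest has a deterministic polynomial-time $1.99$-approximation algorithm.*

**What is inherited.** The outline is that of [1, 7]: grow moats slightly longer than usual, derive two solutions, and return the cheaper one. The extended growth comes from [1], as does the idea of buying some demand paths and then running a 2-approximation. From [7] we take a submodular gain function in the style of Zelikovsky [8], and the idea of grouping moats by the demands they separate. Lemma 2(b,c) below streamlines two charging arguments of [7].

**What is new.**

1. A parity argument (Lemma 5) shows that the demand paths to buy can be chosen independently of one another. This removes autarkic pairs and triples, crossing-free collections, their laminar structure, and the dynamic program of [7].
2. Each optimal tree supplies one candidate path, read off from a single merge of components (Lemma 6). This replaces the agreeable collections, good and bad times, five-way split of the dual, and constructions of autarkic collections in [7].
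3. The other solution needs only a fixed-threshold greedy rule and the classical reverse-delete step (Lemmas 3 and 4). There is no timed rerun on a contracted instance, no notion of active connectivity, and no knapsack enumeration.

**Tools.** We use no lemma of [1] or [7]. We cite three classical results, all also used in [7]. For $Q\subseteq V$, let $\operatorname{st}(Q)$ be the minimum cost of a tree containing $Q$. For a family $\mathcal X$ of sets, let $\operatorname{st}(\mathcal X)=\sum_{Q\in\mathcal X}\operatorname{st}(Q)$.

* **[2, 6]** Steiner Forest has a polynomial-time 2-approximation.
* **Dreyfus–Wagner [4].** For $Q$ of bounded size, a tree attaining $\operatorname{st}(Q)$ can be found in polynomial time.
* **Borchers–Du [3].** For every $S\subseteq V$ and integer $r\ge1$, there is a connected hypergraph $\mathcal Z$ on $S$, with hyperedges of size at most $2^r$, such that $\operatorname{st}(\mathcal Z)\le(1+1/r)\operatorname{st}(S)$.

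As in [7], the last tool makes the exponent of the running time a very large constant.

## 2. The algorithm

Assume that the instance is feasible. By attaching new leaves with edges of cost zero, we may assume that the $2m$ demand endpoints, called *terminals*, are distinct. Fix an order on them.

For $U\subseteq V$, let $\delta(U)$ be the set of edges leaving $U$. The set $U$ *separates* a demand if it contains exactly one of its terminals. The *signature* $\operatorname{sep}(U)\subseteq\{1,\dots,m\}$ is the set of demands that $U$ separates.

Set $\varepsilon=1/150$ and $r=2400$.

### Step 1: Grow moats

We maintain a forest $F$, numbers $y_U$ for $U\subseteq V$, and a *balance* for each terminal. Initially $F$ is empty and all numbers are zero. Time $t$ runs continuously from $0$.

An edge $e$ is *tight* if $\sum_{U:e\in\delta(U)}y_U=c_e$. Whenever a tight edge joins two components of $(V,F)$, we add it to $F$, one edge at a time. Let $F_t$ be the forest after all additions at time $t$. A terminal is *open* at time $t$ if $F_t$ does not connect it to its partner.

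Two kinds of components $U$ of $(V,F_t)$ are called *moats*.

* $U$ is an *earning* moat if it contains an open terminal, that is, if $\operatorname{sep}(U)\ne\emptyset$. Its *sponsor* is its first open terminal, whose balance rises at rate $\varepsilon$.
* $U$ is a *spending* moat if it has no open terminal but has a terminal with positive balance. Its *sponsor* is the first such terminal, whose balance falls at rate $1$.

Let $\mathcal M_t$ be the set of moats at time $t$. We raise $y_U$ at rate $1$ for every $U\in\mathcal M_t$, and stop when no moat remains.

A balance rises only while its terminal is open, and falls only afterwards. Hence there are $O(|V|)$ events (an edge is added or a balance runs out), and $O(|V|)$ sets are ever moats. The final forest $F$ is feasible. No edge is loaded beyond its cost, so
$$
c(J)\ \ge\ \sum_U y_U\,|\delta(U)\cap J|\quad\text{for all }J\subseteq E,\quad\text{with equality if }J\subseteq F. \tag{1}
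$$

The *mass* of a collection of moats is the sum of their final values $y_U$. Let $Y$ be the mass of the earning moats. Everything earned is eventually spent, so
$$
\int_0^\infty|\mathcal M_t|\,dt=(1+\varepsilon)Y. \tag{2}
$$

The *death time* of a terminal is the first time at which its component is not a moat. The terminal is *alive* strictly before that time.

### Step 2: Solution A

A *link* is a set of at most $2^r$ terminals in one component of $G$. For a family $\mathcal X$ of links, define a graph $\Gamma_t(\mathcal X)$ on the vertex set $\mathcal M_t$: two moats are adjacent if some link of $\mathcal X$ has, in each of them, a terminal alive at time $t$. Let $\kappa_t(\mathcal X)$ be the number of components of this graph, and define
$$
f(\mathcal X)=2\int_0^\infty\bigl(|\mathcal M_t|-\kappa_t(\mathcal X)\bigr)\,dt .
$$

Start with $\mathcal X=\emptyset$. While some link $Q$ satisfies
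$$
f(\mathcal X\cup\{Q\})-f(\mathcal X)>\tfrac87\operatorname{st}(Q),
$$
add it to $\mathcal X$. Then let $X$ be the union of cheapest trees for the chosen links.

Scan the edges of $F$ in reverse order of addition. Delete an edge whenever the remaining edges, together with $X$, are still feasible. Let $F'$ be the set of surviving edges. Solution A is $X\cup F'$.

### Step 3: Solution B

Let $\operatorname{dist}(i)$ be the distance between the terminals of demand $i$. For a nonempty set $\sigma$ of demands, let $y(\sigma)$ be the mass of the moats with signature $\sigma$. Define its *profit* as
$$
\pi(\sigma)=2y(\sigma)-\operatorname{dist}(\min\sigma).
$$

Let $I$ be the set of demands $i$ such that some $\sigma$ with $\min\sigma=i$ has positive profit. Buy a shortest path for each $i\in I$. Set the costs of the bought edges to zero and run a 2-approximation. Solution B is its output together with the bought paths.

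**Output.** Return the cheaper of the two solutions. We write $A$ and $B$ for their costs.

Both solutions are feasible. The running time is polynomial: there are polynomially many links, the integrand of $f$ changes only at events, and only signatures of moats can have positive profit.

## 3. Measuring the optimum

**Lemma 1.** *Open terminals and sponsors are alive. Terminals that are alive in the same moat have the same death time, and so do the two terminals of a demand.*

*Proof.* If a terminal is open or has positive balance, then at every earlier time it was also open or had positive balance. So its component has always been a moat. Two terminals that are alive until they share a component die together. ∎

Fix an inclusion-minimal optimal solution $F^*$. It is a forest. A *tree* $T$ will mean a component of $F^*$ with at least one edge. Let $P_i$ be the path in $F^*$ joining the terminals of demand $i$. For $e\in F^*$ put
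$$
D(e)=\{i:e\in P_i\}.
$$
This set is nonempty by minimality.

The *core* $S_T$ of a tree $T$ consists of the terminals of $T$ with the latest death time. By Lemma 1 it is a union of demands, which we call the *core demands* of $T$.

Let $\deg(U)=|\delta(U)\cap F^*|$. A moat $U$ is *clean* if $\deg(U)=1$, and then $e_U$ denotes the edge of $F^*$ leaving it. A path crosses $\delta(U)$ an odd number of times exactly when $U$ separates its ends. Therefore
$$
\operatorname{sep}(U)=D(e_U)\ne\emptyset\qquad\text{for every clean moat }U. \tag{3}
$$
In particular, a clean moat is earning, and all its open terminals lie in the tree containing $e_U$.

We will use two facts about cores.

* **(C1)** *A moat containing an alive terminal of $T$ outside $S_T$ is disjoint from $S_T$.* Indeed, the terminals of $S_T$ die later, so they are alive too, and Lemma 1 excludes them from the moat.
* **(C2)** *If a clean moat has an open terminal in $S_T$, then all its open terminals are in $S_T$.* Indeed, they are alive and lie in $T$, so (C1) applies.

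The analysis uses five numbers.

* $g$ is the mass of the clean moats whose sponsor lies in a core.
* $\ell$ is the mass of the other clean moats.
* $w=\mathrm{OPT}-g-\ell$.
* $M=\sum\deg(U)\,y_U$, summed over the earning moats that are not clean.
* $h=\sum_T h_T$, where $h_T$ is the first time $t$ at which $F_t$ connects every core demand of $T$.

The main case to keep in mind is $\ell=w=M=0$, so that $\mathrm{OPT}=g$. There, solution B beats the factor 2 when $h$ is noticeably larger than $g/3$, and solution A does so otherwise.

**Lemma 2.**

* (a) *The earning moats that are not clean have mass at most $M/2$. Hence $Y\le g+\ell+M/2$.*
* (b) $w\ge M+2\varepsilon\ell$.
* (c) $\sum_T\operatorname{st}(S_T)\le g+w$.

*Proof.* (a) An earning moat has degree at least 1, and so at least 2 if it is not clean.

(b) The terminals outside the cores earn, and hence spend, at least $\varepsilon\ell$ in total. Suppose such a terminal, in the tree $T$, sponsors a spending moat $U$. By (C1), $U$ meets $T$ but misses $S_T$, so $\deg(U)\ge1$. Spending moats are not clean, so $\deg(U)\ge2$. Now (1) with $J=F^*$ gives $\mathrm{OPT}\ge g+\ell+M+2\varepsilon\ell$.

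(c) Let $T^\circ$ be the union of the paths in $T$ between terminals of $S_T$. Let $U$ be a clean moat counted in $\ell$, with its sponsor in $T$. Then $e_U\in T$, and $U\cap S_T=\emptyset$ by (C1). A path with both ends outside $U$ cannot cross $\delta(U)$ exactly once, so $e_U\notin T^\circ$. By (1), the edges of $F^*$ outside all the subtrees $T^\circ$ cost at least $\ell$. Thus $\sum_T c(T^\circ)\le\mathrm{OPT}-\ell=g+w$. ∎

## 4. The cost of solution A

The next lemma is the degree argument of Goemans and Williamson [6], applied with $X$ already bought.

**Lemma 3.** $c(F')\le 2(1+\varepsilon)Y-f(\mathcal X)$.

*Proof.* Fix $t$, and call the components of $(V,X\cup F_t)$ *blocks*. Moats adjacent in $\Gamma_t(\mathcal X)$ lie in the same block, so at most $\kappa_t(\mathcal X)$ blocks contain a moat.

When an edge $e\in F'\setminus F_t$ was scanned, all edges of $F_t\cup F'$ were still present, and $e$ could not be deleted. So $X\cup F_t\cup(F'\setminus\{e\})$ is infeasible. It follows that $F'\setminus F_t$ forms a forest on the blocks, and that every leaf of this forest separates a demand. In particular, every leaf contains a moat.

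The non-isolated nodes of a forest have average degree at most 2, and here those without a moat have degree at least 2. Hence the blocks containing a moat have total degree at most $2\kappa_t(\mathcal X)$. The moats in $\mathcal M_t$ are disjoint and no edge of $F_t$ leaves them, so
$$
\sum_{U\in\mathcal M_t}|\delta(U)\cap F'|\le2\kappa_t(\mathcal X).
$$
Integrate over $t$ and apply (1) and (2). ∎

**Lemma 4.** $A\le 2(1+\varepsilon)Y-\frac14(g-h)+\frac17\bigl(1+\frac1r\bigr)(g+w)$.

*Proof.* Apply the Borchers–Du theorem to each core, and let $\mathcal Z$ be the family of all resulting links. By Lemma 2(c),
$$
\operatorname{st}(\mathcal Z)\le(1+1/r)(g+w).
$$

Let $k_T(t)$ be the number of clean moats at time $t$ with a sponsor in $S_T$. If $k_T(t)>0$, then a terminal of $S_T$ is open, so $t<h_T$ and all of $S_T$ is alive. These $k_T(t)$ moats then lie in one component of $\Gamma_t(\mathcal Z)$. Different trees count different moats, so
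$$
|\mathcal M_t|-\kappa_t(\mathcal Z)\ \ge\ \sum_T\bigl(k_T(t)-\mathbf 1[t<h_T]\bigr).
$$
Integrating gives $f(\mathcal Z)\ge2(g-h)$.

The function $f$ is monotone and submodular. Indeed, if the alive terminals of a new link meet $j$ components of $\Gamma_t$, then adding the link lowers $\kappa_t$ by $\max(j-1,0)$, and $j$ can only fall as the family grows. The stopping rule of Step 2 therefore gives
$$
f(\mathcal Z)\le f(\mathcal X\cup\mathcal Z)\le f(\mathcal X)+\tfrac87\operatorname{st}(\mathcal Z).
$$
The rule for adding links gives $\operatorname{st}(\mathcal X)\le\frac78f(\mathcal X)$. Hence
$$
f(\mathcal X)-\operatorname{st}(\mathcal X)\ \ge\ \tfrac18f(\mathcal X)\ \ge\ \tfrac18f(\mathcal Z)-\tfrac17\operatorname{st}(\mathcal Z).
$$
Since $A\le\operatorname{st}(\mathcal X)+c(F')$, Lemma 3 completes the proof. ∎

## 5. The cost of solution B

For each $i\in I$, let $\sigma_i$ be a set of maximum profit among those with $\min\sigma_i=i$. Put
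$$
E_i=\{e\in F^*:D(e)=\sigma_i\}.
$$
These edge sets are disjoint, since the $\sigma_i$ have different minima. The sets $\sigma_i$ themselves may overlap arbitrarily. Even so, the bought paths replace all the $E_i$ at once.

**Lemma 5 (parity exchange).** *The bought paths together with $F^*\setminus\bigcup_{i\in I}E_i$ are feasible.*

*Proof.* Let $W$ be a component of the graph that these edges form on $V$, and let $n_i=|E_i\cap\delta(W)|$. Every edge of $F^*$ leaving $W$ lies in some $E_i$. An edge of $E_i$ lies on $P_j$ exactly when $j\in\sigma_i$. So for every demand $j$,
$$
|P_j\cap\delta(W)|=\sum_{i\in I:\ j\in\sigma_i}n_i .
$$
If $j\in I$, the left side is even, because a bought path connects demand $j$. The right side is $n_j$ plus some terms $n_i$ with $i<j$. By induction, $n_j$ is even for every $j\in I$. The left side is therefore even for every demand $j$, so $W$ separates no demand. ∎

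**Lemma 6.** $B\le 2\,\mathrm{OPT}-6h+2g+w+5M$.

*Proof.* By (3), a clean moat $U$ with signature $\sigma_i$ has $e_U\in E_i$. So (1) and Lemma 2(a) give
$$
\sum_{i\in I}c(E_i)\ge\sum_{i\in I}y(\sigma_i)-M/2 .
$$
By Lemma 5, once the bought edges are free, the optimum is at most $\mathrm{OPT}-\sum_{i\in I}c(E_i)$. Hence
$$
B\ \le\ \sum_{i\in I}\operatorname{dist}(i)+2\Bigl(\mathrm{OPT}-\sum_{i\in I}c(E_i)\Bigr)\ \le\ 2\,\mathrm{OPT}+M-\sum_{i\in I}\pi(\sigma_i). \tag{4}
$$

*One candidate per tree.* For a tree $T$, consider the edge addition in Step 1 after which, for the first time, every core demand of $T$ is connected. It happens at time $h_T$ and joins two components $W_1,W_2$. Let $\tau_T$ be the set of core demands of $T$ that are unconnected just before this addition. This set is nonempty, and each of its demands has one terminal in $W_1$ and one in $W_2$.

The sets $\tau_T$ are disjoint, so their minima are distinct. By the choice of $I$ and the $\sigma_i$,
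$$
\sum_{i\in I}\pi(\sigma_i)\ \ge\ \sum_T\pi(\tau_T)\ =\ 2\sum_Ty(\tau_T)-\sum_T\operatorname{dist}(\min\tau_T). \tag{5}
$$

*The distances are small.* A clean moat $U$ with $e_U\in P_{\min\tau_T}$ separates the demand $\min\tau_T$. At most two moats separate this demand at any time, and none does from time $h_T$ on. Summed over all trees, such moats have mass at most $2h$. By (1), the edges of $F^*$ outside the disjoint paths $P_{\min\tau_T}$ cost at least $g+\ell-2h$. Therefore
$$
\sum_T\operatorname{dist}(\min\tau_T)\le w+2h. \tag{6}
$$

*The masses are large.* Fix $T$, a side $W\in\{W_1,W_2\}$, and a time $t<h_T$. Let $\mathcal N$ be the set of moats at time $t$ that contain an open terminal of $S_T\cap W$. These moats are subsets of $W$. There is at least one, because the terminals of $\tau_T$ are open.

We claim that if $\mathcal N$ consists of a single clean moat $U$, then $\operatorname{sep}(U)=\tau_T$. Every demand of $\tau_T$ has one terminal in $U$ and the other outside $W$, so $U$ separates it. Conversely, let $j\in\operatorname{sep}(U)$. By (C2), $j$ is a core demand of $T$. Its terminal outside $U$ is open, so it lies outside $W$, as $\mathcal N=\{U\}$. Thus $W$ separates $j$, and $j\in\tau_T$. This proves the claim.

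Give clean moats *weight* 1 and all other moats weight 2. The total weight of $\mathcal N$ is 1 in the case of the claim, and at least 2 otherwise. So at time $t$, the number of moats inside $W$ with signature $\tau_T$ is at least $2-\operatorname{weight}(\mathcal N)$. Summing over both sides and integrating over $t<h_T$ gives
$$
y(\tau_T)\ \ge\ 4h_T-\sum_U\operatorname{weight}(U)\,y_U ,
$$
where the sum is over the moats that separate a core demand of $T$.

Now sum over $T$. By (C2), a clean moat appears for at most one tree, and only if it is counted in $g$. Any other moat $U$ that appears is earning. It appears for at most $\deg(U)$ trees, because each such tree has an edge leaving $U$. Hence
$$
\sum_Ty(\tau_T)\ge4h-g-2M. \tag{7}
$$

By (5), (6) and (7), we have $\sum_{i\in I}\pi(\sigma_i)\ge6h-2g-w-4M$. Substituting this into (4) proves the lemma. ∎

## 6. Proof of the theorem

Our constants satisfy $48(1+\varepsilon)=48.32$ and $\frac{24}{7}\bigl(1+\frac1r\bigr)=3.43$. Lemmas 4 and 2(a) give
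$$
24A\ \le\ 45.75\,g+48.32\,\ell+3.43\,w+24.16\,M+6h .
$$
Lemma 6 and $\mathrm{OPT}=g+\ell+w$ give
$$
B\ \le\ 4g+2\ell+3w+5M-6h .
$$
When we add these inequalities, $h$ cancels:
$$
24A+B\ \le\ 49.75\,\mathrm{OPT}+\bigl(0.57\,\ell+29.16\,M-43.32\,w\bigr).
$$
By Lemma 2(b), $43.32\,w\ge43.32\,M+0.5776\,\ell$, so the bracket is at most zero. Therefore
$$
\min(A,B)\ \le\ \frac{24A+B}{25}\ \le\ 1.99\,\mathrm{OPT}. \qquad∎
$$
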